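\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Ex}{\mathbb E}
\newcommand{\Q}{\mathcal Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\Per}{\operatorname{Per}}

\title[Trivial cones for a nonlocal free boundary problem]{Trivial cones in every dimension and optimal regularity for a nonlocal free boundary problem with perimeter of small order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{35R11, 35R35, 49Q05, 60E15.}
\keywords{Fractional perimeter, classification of cones, optimal regularity, Gauss space.}

\begin{abstract}
We study the minimizers of the $H^s$ energy of a function $u$ plus the $\sigma$-perimeter of its positivity set. We find an absolute constant $\sigma_0>0$ such that, for $\sigma\le\sigma_0$, every $s\in(\sigma/2,1)$ and every dimension, all minimizing cones have $u\equiv0$. The same holds for any $\sigma$ if $s$ is close to $\sigma/2$, again independently of the dimension.

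In these ranges, one-phase minimizers are everywhere more regular than the scaling predicts. If $\sigma$ is small in terms of $n$ and $s$, they have the optimal regularity $C^s$, also at the singular points of the free boundary.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the free boundary problem introduced by Dipierro, Savin and Valdinoci in \cite{DSV}, in which both the bulk energy and the interface energy are nonlocal. For $s,\sigma\in(0,1)$ and a ball $\Omega\subset\R^n$, the functional is
\[
\mathcal F(u,E):=\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dx\,dy+\Per_\sigma(E,\Omega),
\]
where
\[
\Per_\sigma(E,\Omega):=\iint_{(E\times E^c)\setminus(\Omega^c)^2}\frac{dx\,dy}{|x-y|^{n+\sigma}}
\]
is the fractional perimeter of \cite{CRS}. A pair $(u,E)$ is admissible if $u\ge0$ a.e.\ in $E$ and $u\le0$ a.e.\ in $E^c$. It is \emph{minimizing} in $\Omega$ if its energy is finite and minimal among the admissible pairs that agree with it outside $\Omega$. It is \emph{one-phase} if $u\ge0$. By \cite[Lemma 3.3]{DSV}, a minimizer is one-phase as soon as $u\ge0$ outside $\Omega$.

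The problem is invariant under the rescaling
\[
u_r(x):=r^{-\gamma}u(rx),\qquad E_r:=r^{-1}E,\qquad\text{where }\gamma:=s-\frac\sigma2 .
\]
As in \cite{DSV}, we are interested in the case $\gamma>0$. A \emph{minimizing cone} is a pair that is minimizing in every ball, with $E$ a cone and $u$ homogeneous of degree $\gamma$.
\medskip

It is proved in \cite{DSV} that blow-up limits of $C^\gamma$ minimizers are minimizing cones. These cones are classified there in the plane, under some regularity assumptions, and they are shown to have $u\equiv0$ when $E$ is a halfspace. Dipierro and Valdinoci \cite{DV} then obtained density estimates and $C^\gamma$ regularity for one-phase minimizers. The case $s=1$ had been studied in \cite{CSV}. Both \cite{DSV} and \cite{DV} ask whether minimizing cones must have $u\equiv0$, and what the optimal regularity of $u$ is.

Our main result answers the first question in all dimensions at once, for a set of parameters that does not depend on the dimension.

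\begin{theorem}[Classification of minimizing cones]\label{T:cones}
There exist an absolute constant $\sigma_0>0$ and, for each $\sigma\in(0,1)$, a number $\gamma_0(\sigma)>0$ with the following property. Let $n\ge1$ and $s\in(\sigma/2,1)$, and assume that
\begin{equation}\label{range}
\sigma\le\sigma_0\qquad\text{or}\qquad s-\frac\sigma2\le\gamma_0(\sigma).
\end{equation}
Then $(u,E)$ is a minimizing cone in $\R^n$ if and only if $u\equiv0$ and $E$ is a cone that minimizes the $\sigma$-perimeter.
\end{theorem}

No assumption is made on the sign or the continuity of $u$, or on the regularity of $E$. In contrast with the planar case, $E$ need not be a halfspace: by the recent preprint \cite{dPW}, the Simons cone in $\R^8$ minimizes the $\sigma$-perimeter for every $\sigma$.

\begin{corollary}[Blow-up limits vanish]\label{C:blow}
Let $s>\sigma/2$ and assume \eqref{range}. Let $(u,E)$ be minimizing in $B_1$, with $0\in\partial E$ and $u$ of class $C^\gamma$ near $0$. Then $u(x)=o(|x|^\gamma)$ as $x\to0$.
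\end{corollary}

For one-phase minimizers the H\"older assumption holds by \cite{DV}, and we obtain a gain in the exponent.

\begin{theorem}[Regularity beyond the scaling]\label{T:beyond}
Let $s>\sigma/2$ and assume \eqref{range}. There is $\beta=\beta(s,\sigma)>s-\frac\sigma2$ such that every one-phase minimizing pair in $B_1\subset\R^n$ has $u\in C^\beta_{\rm loc}(B_1)$. Moreover, $\partial E\cap B_1$ is a $C^{1,a}$ hypersurface, for some $a>0$, outside a relatively closed set of Hausdorff dimension at most $n-3$.

Given $\eps\in(0,1/2)$, one can take $\beta=s-\eps\sigma$ if $\sigma$ is small in terms of $\eps$ only.
\end{theorem}

If the smallness of $\sigma$ is allowed to depend on $n$ and $s$, we reach the best possible exponent, with no exceptional set.

\begin{theorem}[Optimal regularity]\label{T:opt}
For every $n\ge1$ and $s\in(0,1)$ there is $\sigma_1(n,s)>0$ such that, if $\sigma\le\sigma_1$, every one-phase minimizing pair in $B_1$ has $u\in C^s_{\rm loc}(B_1)$. If $u\not\equiv0$ and $\partial E\cap B_1\ne\varnothing$, the exponent $s$ cannot be increased.
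\end{theorem}

We expect Theorem \ref{T:cones} to hold for all $0<\sigma<\min\{1,2s\}$, but we have not been able to prove this. Also, the constants $\sigma_0$, $\gamma_0$ and $\sigma_1$ come from arguments by contradiction and are not explicit.

\section{Additional results}

The theorems above rest on two facts about $s$-subharmonic functions in cones, in which the free boundary problem plays no role.

By a \emph{subsolution} in an open set we mean a function $v\ge0$ on $\R^n$, with $\int v\,(1+|x|)^{-n-2s}dx<\infty$, such that $(-\Delta)^sv\le0$ in that set in the sense of distributions. For a measurable cone $E$, we define $\alpha_s(E)$ as the infimum of the numbers $\beta\in[0,2s)$ for which there is a subsolution $v\not\equiv0$ in $\R^n$ with
\[
v=0\ \text{ a.e.\ in }E^c\qquad\text{and}\qquad v\le C(1+|x|)^\beta .
\]
If there is no such $\beta$, we set $\alpha_s(E):=2s$. This is a variant of the homogeneity exponent studied in \cite{BB,TTV}. It equals $s$ for a halfspace.

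We say that an open cone $E$, different from $\varnothing$ and $\R^n$, is \emph{$\sigma$-mean convex} if
\begin{equation}\label{mc}
{\rm p.v.}\int_{\R^n}\frac{\chi_{E^c}(x)-\chi_E(x)}{|x-y|^{n+\sigma}}\,dx\ge0
\end{equation}
at every $y\in\partial E$ that lies on the boundary of a ball contained in $E$. See \cite{CN} for a study of nonlocal mean convexity.

\begin{theorem}[Exponents of mean convex cones]\label{T:exp}
\leavevmode
\begin{itemize}
\item[i)] For every $\eps>0$ there is $\sigma_\eps>0$ such that $\alpha_s(E)\ge s-\eps\sigma$ for all $\sigma\le\sigma_\eps$, all $s\in(0,1)$, all $n$ and all $\sigma$-mean convex cones $E\subset\R^n$.
\item[ii)] For every $\sigma\in(0,1)$ there is $\kappa(\sigma)\in(0,1/2]$ such that $\alpha_s(E)\ge\kappa(\sigma)s$ for all $s\in(0,1)$, all $n$ and all $\sigma$-mean convex cones $E\subset\R^n$.
\end{itemize}
\end{theorem}

From now on, a \emph{$\sigma$-minimal cone} is a cone that minimizes $\Per_\sigma$ in every ball and such that neither it nor its complement is a null set.

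\begin{theorem}[Exponents of singular minimal cones]\label{T:gap}
For every $n$ and $s\in(0,1)$ there is $\eps_1>0$ such that, if $\sigma\le\eps_1$, every $\sigma$-minimal cone $E\subset\R^n$ that is not a halfspace has $\alpha_s(E)\ge s+\eps_1$.
\end{theorem}

To keep the dimension out of the estimates, we regard a cone as a subset of Gauss space. If its measure is $\frac12+\delta$ and $\alpha_s(E)<s$, a Faber--Krahn inequality gives $s-\alpha_s(E)\le Cs\delta$. So the point is to show that $s\delta=o(\sigma)$.

The large scales contribute about $-\delta/\sigma$ to the curvature in \eqref{mc}, and one has to prevent the small scales from making up for it. A touching ball does this only with constants that grow with $n$. Instead, we average \eqref{mc} over the boundary point nearest to a Gaussian random point. The small scales then cancel by antisymmetry. This is Lemma \ref{L:avg}, the main new tool of the paper.
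\medskip

Section \ref{S:prel} sets up the Gaussian framework, and Section \ref{S:FK} contains the Faber--Krahn inequality and its stability. Theorem \ref{T:exp} is proved in Section \ref{S:avg}. Theorem \ref{T:cones} and Corollary \ref{C:blow} are proved in Section \ref{S:cones}, Theorem \ref{T:gap} in Section \ref{S:gap}, and Theorems \ref{T:beyond} and \ref{T:opt} in Section \ref{S:reg}.

\section{Preliminaries}\label{S:prel}

Let $\mu$ be the standard Gaussian measure, $\|\cdot\|$ the norm of $L^2(\mu)$, and $\Phi$ the distribution function of a standard normal variable. Let $X,Z$ be independent with law $\mu$. For $t>0$ we set
\[
X_t:=\frac{X+tZ}{\sqrt{1+t^2}},\qquad P_tf(x):=\Ex f(x+tZ),
\]
and we write $\Ex f$ for $\Ex f(X)$. The pair $(X,X_t)$ is exchangeable. If $f_k$ is the Hermite component of $f$ of degree $k$, then
\begin{equation}\label{mehler}
\Ex[f(X_t)\,|\,X=x]=\sum_{k\ge0}(1+t^2)^{-k/2}f_k(x).
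\end{equation}
This is the Ornstein--Uhlenbeck semigroup $T_hf$ at time $h=\frac12\log(1+t^2)$. It coincides with $P_tf$ when $f$ is the characteristic function of a cone.

We use the following known facts. All of them are independent of the dimension.

\begin{itemize}
\item[(G1)] If $f$ is locally Lipschitz, then $\Ex|f(X)-f(X_t)|\le t\,\Ex|\nabla f|$; see \cite{Pi,Le}.
\item[(G2)] If $0<\mu(A)<1$, then $\Phi^{-1}(P_t\chi_A)$ is $1/t$-Lipschitz, and hence so is $P_t\chi_A$; see \cite{BL}.
\item[(G3)] For given $\mu(A)$ and $\mu(A')$, the probability that $X\in A$ and $X_t\in A'$ is maximal for nested halfspaces \cite{Bo}. Suppose that $t$ is fixed, the two measures stay away from $0$ and $1$, and the deficit in this inequality tends to $0$. Then $\inf_H\mu(A\Delta H)\to0$, where $H$ ranges over all halfspaces \cite[Theorem 1.4]{MN}.
\item[(G4)] The Gaussian perimeter of $A$ is at least $\Phi'(\Phi^{-1}(\mu(A)))$. If $\mu(A)$ stays away from $0$ and $1$ and the deficit tends to $0$, then $\inf_H\mu(A\Delta H)\to0$ \cite{BBJ}.
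\item[(G5)] For $f\ge0$, the function $Mf:=\sup_{h>0}\frac1h\int_0^hT_{h'}f\,dh'$ satisfies $Mf\ge f$ a.e.\ and $\mu(Mf>\lambda)\le\Ex f/\lambda$ (Hopf's maximal ergodic inequality \cite{Kr}). Also, $\|\sup_hT_hf\|\le C\|f\|$ \cite{St}.
\end{itemize}

We also recall that a subsolution in $B_2$ satisfies
\begin{equation}\label{locbd}
\|v\|_{L^\infty(B_1)}\le C(n,s)\int_{\R^n}\frac{v(x)}{(1+|x|)^{n+2s}}\,dx,
\end{equation}
by the mean value inequality of \cite[Section 2]{Si}. Finally, we have the subordination identity
\begin{equation}\label{subord}
\int_0^\infty t^{-n}e^{-|x|^2/2t^2}\frac{dt}{t^{1+a}}=\frac{C(n,a)}{|x|^{n+a}}.
\end{equation}

In Sections \ref{S:prel}--\ref{S:avg}, the constants $c$ and $C$ are absolute unless otherwise stated. For $0<\alpha<2s$ we set $c_s:=2s/\Gamma(1-s)$ and
\begin{equation}\label{ell}
\ell_k(\alpha):=c_s\int_0^\infty\Big(1-(1+t^2)^{\frac{\alpha-k}2}\Big)\frac{dt}{t^{1+2s}}=\frac{\Gamma(s+\frac{k-\alpha}2)}{\Gamma(\frac{k-\alpha}2)} .
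\end{equation}
These numbers increase with $k$, decrease with $\alpha$, and are positive for $k\ge2$. In addition,
\begin{equation}\label{ell0}
\ell_0(\alpha)=-\frac\alpha{2s-\alpha}\,\frac{\Gamma(1+s-\frac\alpha2)}{\Gamma(1-\frac\alpha2)}.
\end{equation}
For $w\in L^2(\mu)$ we define
\begin{equation}\label{Q}
\begin{split}
\Q_\alpha(w)&:=\sum_{k\ge0}\ell_k(\alpha)\|w_k\|^2\\
&=c_s\int_0^\infty\Big(\|w\|^2-(1+t^2)^{\alpha/2}\,\Ex[w(X)w(X_t)]\Big)\frac{dt}{t^{1+2s}}.
\end{split}
\end{equation}

\begin{lemma}\label{L:Q}
If $E$ is a measurable cone and $\alpha_s(E)<\alpha<2s$, there is $w$ such that
\begin{equation}\label{w}
w\ge0,\qquad\|w\|=1,\qquad w=0\text{ a.e.\ in }E^c,\qquad\Q_\alpha(w)\le0.
\end{equation}
\end{lemma}

\begin{proof}
Take $v$ as in the definition of $\alpha_s(E)$, with $\beta<\alpha$, and let
\[
w(x):=\int_1^\infty v(\rho x)\rho^{-1-\alpha}d\rho.
\]
Then $w$ has the same properties as $v$, and moreover $w(\lambda x)\le\lambda^\alpha w(x)$ for $\lambda\ge1$.

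Let $\varphi:=T_hw$, and let $f$ be the product of $\varphi$ and the Gaussian density. Then $f$ is a nonnegative Schwartz function, so $\int w\,(-\Delta)^sf\le0$. By \eqref{subord}, $(-\Delta)^sf$ is a positive multiple of $\int_0^\infty(f-P_tf)\,t^{-1-2s}dt$. Therefore
\[
\int_0^\infty\Big(\Ex[\varphi w]-\Ex[\varphi(X)w(X+tZ)]\Big)\frac{dt}{t^{1+2s}}\le0.
\]
Since $w(X+tZ)\le(1+t^2)^{\alpha/2}w(X_t)$, this gives $\sum_ke^{-kh}\ell_k(\alpha)\|w_k\|^2\le0$. We send $h\to0$ and normalize $w$.
\end{proof}

\section{A Faber--Krahn inequality and its stability}\label{S:FK}

Symmetrization is a known way of estimating exponents of cones; see for instance \cite{TVZ}. Here we need a quantitative form of it that is uniform in $n$ and $s$.

\begin{lemma}\label{L:FK}
If $0<\alpha\le s$ and \eqref{w} holds for a measurable set $E$, then
\[
\mu(E)\ge\frac12+c\,\frac{s-\alpha}s .
\]
\end{lemma}

\begin{proof}
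Since $\Q_\alpha$ decreases with $\alpha$, we may assume that $\alpha\ge s/2$. Let $w^*$ be the nondecreasing function on $\R$ with the same Gaussian distribution as $w$. By \eqref{Q}, the layer cake formula and (G3), we have $\Q_\alpha(w^*)\le\Q_\alpha(w)\le0$.

Let $p:=(s+\alpha)/2$ and $\eps:=s-p=p-\alpha$. Given $a\in[-1,1]$, we define $g(\xi,t):=\Ex(\xi+tZ)_+^p$, $b(t):=a(\sqrt{1+t^2}-1)$ and
\[
J(\xi):=\int_0^\infty\Big(\xi^p-(1+t^2)^{-\eps/2}g(\xi+b(t),t)\Big)\frac{dt}{t^{1+2s}} .
\]
We claim that
\begin{equation}\label{claimJ}
\text{if $J>0$ in $(0,\infty)$, then $\mu(E)\ge\Phi(a)$.}
\end{equation}
Indeed, if $\mu(E)<\Phi(a)$, then $f(x):=(x+a)_+^p$ is bounded away from $0$ on $\{w^*>0\}$. By the Cauchy--Schwarz inequality and exchangeability,
\[
\Ex[w^*(X)w^*(X_t)]\le\Ex\big[w^*(X)^2f(X_t)/f(X)\big].
\]
Inserting this in \eqref{Q}, we find $\Q_\alpha(w^*)\ge c_s\,\Ex[w^*(X)^2J(X+a)/f(X)]>0$, a contradiction. Fubini's theorem applies because, for $\xi$ bounded away from $0$, the bracket in $J$ is $O(\xi^p\min\{t^2,t^p\})$.

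We now use the classical formula (see e.g.\ \cite{FR})
\[
(-\Delta)^s\xi_+^p=\frac1\pi\,\Gamma(1+p)\,\Gamma(2s-p)\sin(\pi(s-p))\,\xi^{p-2s},\qquad\xi>0,
\]
together with
\[
I_1:=\int_0^\infty\big(\xi^p-g(\xi,t)\big)\frac{dt}{t^{1+2s}}=2^{-s}c_s^{-1}(-\Delta)^s\xi_+^p .
\]
If $\alpha=s$, then $I_1=0$, and so $J>0$ for every $a<0$. By \eqref{claimJ}, $\mu(E)\ge1/2$.

Let now $\alpha<s$ and $a>0$. For $\xi\ge0$ we have
\[
g(\xi,t)\ge\xi^p/2\qquad\text{and}\qquad0\le\partial_\xi g(\xi,t)\le C(\xi+t)^{p-1}.
\]
To check the last bound when $\xi\le t$, write $\partial_\xi g=t^{-1}\Ex[Z(\xi+tZ)_+^p]$. When $\xi\ge t$, split $p\,\Ex[(\xi+tZ)^{p-1};\,\xi+tZ>0]$ at the level $\xi+tZ=\xi/2$. It follows that $J\ge I_1+I_2-I_3$, where
\begin{align*}
I_2&:=\frac{\xi^p}2\int_0^\infty\big(1-(1+t^2)^{-\eps/2}\big)\frac{dt}{t^{1+2s}}=\frac{\xi^p\,\Gamma(s+\eps/2)}{2c_s\,\Gamma(\eps/2)},\\
I_3&:=Ca\int_0^\infty\min\{t,t^2\}(\xi+t)^{p-1}\frac{dt}{t^{1+2s}} .
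\end{align*}
Let $W:=(\xi^p+\xi^{p-2s})/(s(1-s))$. Since $c_s$ is comparable to $s(1-s)$, we have $I_1+I_2\ge c\,\eps W/s$.

In the integral defining $I_3$, the range $t\ge1$ contributes at most $C(1+\xi^p)/s$. The range $t\le1$ contributes at most $\int_0^1t^{p-2s}dt\le C$ if $s\le1/2$, and at most $\xi^{p-1}/(1-s)$ if $s\ge1/2$. In all cases $I_3\le CaW$. Hence $J>0$ when $a$ is a small absolute multiple of $\eps/s$, and \eqref{claimJ} concludes the proof.
\end{proof}

In the next lemma the dimension may vary along the sequence, and the limit $s=1$ is allowed.

\begin{lemma}\label{L:stab}
Let $w_j$ and $E_j\subset\R^{n_j}$ satisfy \eqref{w} with parameters $s_j$ and $\alpha_j$. Assume that both $s_j$ and $\alpha_j$ tend to $s\in(0,1]$, and that $\limsup_j\mu(E_j)\le1/2$. Then, along a subsequence,
\begin{gather}
\sum_kk^{s_j}\|(w_j)_k\|^2\le C,\label{sob}\\
\lim_{\lambda\to0}\ \limsup_{j\to\infty}\ \mu(E_j\cap\{w_j\le\lambda\})=0,\label{nondeg}
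\end{gather}
and there are halfspaces $H_j$, with $0\in\partial H_j$, such that $\mu(E_j\Delta H_j)\to0$.
\end{lemma}

\begin{proof}
Denote by $\Q^j$ and $\ell^j_k$ the form and the coefficients with parameters $s_j,\alpha_j$. For large $j$, we have $\ell_k^j\ge ck^{s_j}$ if $k\ge2$, and $|\ell_0^j|+|\ell_1^j|\le C$. This gives \eqref{sob}. Since $\Q^j(w_j^*)\le\Q^j(w_j)\le0$, the same bound holds for $w_j^*$.

So, along a subsequence, $w_j^*$ converges in $L^2(\R,\mu)$ to a nondecreasing function $w^*$ of norm $1$ that vanishes on $(-\infty,0)$. By Fatou's lemma,
\begin{equation}\label{fatou}
\Q_s(w^*)\le\liminf_j\Q^j(w_j^*)\le0,
\end{equation}
where $\ell_k=(k-1)/2$ if $s=1$. It suffices to prove that $w^*>0$ in $(0,\infty)$, and that there are arbitrarily small $\lambda>0$ for which
\begin{equation}\label{level}
\inf_H\mu(\{w_j>\lambda\}\Delta H)\to0.
\end{equation}
Indeed, the first fact gives \eqref{nondeg} and $\mu(E_j)\to1/2$, and then \eqref{level} gives the halfspaces $H_j$.

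Suppose that $s<1$. Lemma \ref{L:FK} with $\alpha=s$ shows that $w^*>0$ in $(0,\infty)$. The same lemma shows that $\Q_\alpha(w^*)>0$ for every $\alpha<s$, and so $\Q_s(w^*)\ge0$. By \eqref{fatou}, $\Q^j(w_j)-\Q^j(w_j^*)\to0$. By \eqref{Q}, this difference is an integral in $(t,\lambda,\lambda')$ of the deficit in (G3) for the sets $\{w_j>\lambda\}$ and $\{w_j>\lambda'\}$, against a weight that is locally bounded from below. Along a subsequence, the deficit thus tends to $0$ for a.e.\ $(t,\lambda,\lambda')$, and (G3) gives \eqref{level}.

Suppose now that $s=1$. Then \eqref{fatou} says that $\|(w^*)'\|\le\|w^*\|$. The odd function $w^*(x)-w^*(-x)$ is therefore extremal in the Gaussian Poincar\'e inequality, and so $w^*=\sqrt2\,x_+$.

Choose $K_j\to\infty$ so slowly that $\max_{k\le K_j}|2\ell^j_k-(k-1)|\to0$, and let $v_j:=\sum_{k\le K_j}(w_j)_k$. Then $\|v_j-w_j\|\to0$ by \eqref{sob}, and $\|\nabla v_j\|\le1+o(1)$ because $\Q^j(w_j)\le0$. Let $p_j(\lambda)$ be the Gaussian perimeter of $\{v_j>\lambda\}$. For every $\eps>0$, the coarea formula gives
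\[
\int_\eps^\infty p_j(\lambda)\,d\lambda\le\|\nabla v_j\|\,\mu(v_j>\eps)^{1/2}\le\frac1{\sqrt2}+o(1)=\int_0^\infty\Phi'\Big(\frac\lambda{\sqrt2}\Big)d\lambda+o(1).
\]
On the other hand, the lower bound for $p_j(\lambda)$ in (G4) converges to $\Phi'(\lambda/\sqrt2)$. Hence the isoperimetric deficit of $\{v_j>\lambda\}$ tends to $0$ in $L^1_{\rm loc}(0,\infty)$, and so for a.e.\ $\lambda$ along a subsequence. Since $\mu(\{v_j>\lambda\}\Delta\{w_j>\lambda\})\to0$, (G4) gives \eqref{level}.
\end{proof}

\section{Averaging the curvature and proof of Theorem \ref{T:exp}}\label{S:avg}

In this section $E$ is a $\sigma$-mean convex cone. We write
\[
q:=\mu(E^c)=\frac12-\delta,\qquad N(x,t):=P_t\chi_{E^c}(x),\qquad D(x):={\rm dist}(x,E^c).
\]
For $x\in E$, we choose measurably a point $\pi(x)\in\partial E$ with $|x-\pi(x)|=D(x)$.

The ball $B_{D(x)}(x)$ is contained in $E$. Comparing it with its tangent halfspace at $\pi(x)$, we see that
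\begin{equation}\label{ball}
2N(\pi(x),t)-1\le C(n)\,t/D(x).
\end{equation}
If we subtract the contribution of this halfspace from \eqref{mc}, the positive part of the integrand becomes integrable. So, by \eqref{subord},
\begin{equation}\label{mc2}
\int_0^\infty\big(2N(\pi(x),t)-1\big)\frac{dt}{t^{1+\sigma}}\ge0\qquad\text{for all }x\in E.
\end{equation}
In particular $q\in(0,1)$.

The next lemma says that, on average, the scales below $\eta D(x)$ can be dropped from \eqref{mc2}, at a cost independent of $n$. For $\eta\in(0,1]$ we let
\[
\zeta_\eta(\tau):=\min\{1,(2\tau/\eta-1)_+\}.
\]

\begin{lemma}\label{L:avg}
Let $\psi:E\to[0,1]$ be locally Lipschitz, with $|\nabla\psi|\le3\psi/D$. Then
\[
\int_E\psi(x)\int_0^\infty\zeta_\eta(\tau)\Big(1-2N\big(\pi(x),\tau D(x)\big)\Big)\frac{d\tau}{\tau^{1+\sigma}}\,d\mu(x)\le\frac{3\eta^{1-\sigma}}{1-\sigma}\int_E\psi\,d\mu .
\]
\end{lemma}

\begin{proof}
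Let $f_t:=\psi D^\sigma(1-\zeta_\eta(t/D))$ in $E$, and $f_t:=0$ in $E^c$. This function vanishes where $D\le t/\eta$. So it is locally Lipschitz in $\R^n$, with
\begin{equation}\label{gradf}
|\nabla f_t|\le6\,\psi D^{\sigma-1}\chi_{\{t\le\eta D\}}.
\end{equation}
By \eqref{mc2} and the substitution $t=\tau D(x)$, the left-hand side in the statement is at most
\begin{equation}\label{small}
\int_0^\infty\Ex\Big[f_t(X)\big(2N(\pi(X),t)-1\big)\Big]\frac{dt}{t^{1+\sigma}}.
\end{equation}
Here \eqref{ball} serves only to justify the exchange of the integrals.

Let $x\in E$. If $\pi(x)+tZ\in E^c$, then $D(x+tZ)\le D(x)$. Since $D$ is homogeneous of degree $1$, it follows that
\[
N(\pi(x),t)\le\mathbb P\big(D(X_t)<D(X)\,\big|\,X=x\big).
\]
Hence, with $\Sigma:={\rm sign}(D(X)-D(X_t))$,
\[
2N(\pi(x),t)-1\le\Ex[\Sigma\,|\,X=x].
\]
The variable $\Sigma$ changes sign when $X$ and $X_t$ are exchanged. Therefore, by (G1), the expectation in \eqref{small} is at most
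\[
\Ex[f_t(X)\Sigma]=\frac12\,\Ex\big[(f_t(X)-f_t(X_t))\Sigma\big]\le\frac t2\,\Ex|\nabla f_t| .
\]
We insert \eqref{gradf} and integrate in $t$.
\end{proof}

We now choose a weight that favors the points around which $E^c$ is sparse. For $x\in E$, let
\[
S(x):=D(x)^\sigma\int_{D(x)}^\infty\big(N(x,t)-q\big)\frac{dt}{t^{1+\sigma}},\qquad\psi:=e^{-S_+},
\]
and
\[
R_\eta(x):=\int_0^\infty\zeta_\eta(\tau)\Big(N\big(\pi(x),\tau D(x)\big)-q\Big)\frac{d\tau}{\tau^{1+\sigma}}.
\]
By (G2) and the bound $\sigma|S|\le1$, we have $|\nabla S|\le3/D$. Also by (G2), $N(\pi(x),\tau D)\le N(x,\tau D)+1/\tau$, and so
\begin{equation}\label{RS}
R_\eta\le S+2/\eta.
\end{equation}

\begin{corollary}\label{C:avg}
Let $\sigma\le1/2$ and $\delta\ge0$. Then
\begin{equation}\label{master}
\frac\delta\sigma\le\frac{\int_E\psi R_\eta\,d\mu}{\int_E\psi\,d\mu}+3\sqrt\eta .
\end{equation}
Moreover, if $K\ge0$ and $\mu(E\cap\{S\le K\})\ge m>0$, then
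\begin{equation}\label{master2}
\delta\le\sigma\big(5+K+\log(1/m)\big).
\end{equation}
\end{corollary}

\begin{proof}
Since $1-2N=2\delta-2(N-q)$ and $\int_0^\infty\zeta_\eta\tau^{-1-\sigma}d\tau\ge1/\sigma$, Lemma \ref{L:avg} gives \eqref{master}. Let $I:=\int_E\psi\,d\mu$, so that $I\ge me^{-K}$. By Jensen's inequality,
\[
\int_E\psi S_+\,d\mu=-\int_E\psi\log\psi\,d\mu\le-I\log I.
\]
Now \eqref{master2} follows from \eqref{RS} and \eqref{master} with $\eta=1$.
\end{proof}

To find points where $S$ is not too large, we use the functions
\[
M:=M\chi_{E^c},\qquad\mathcal A(x):=\int_1^\infty|N(x,t)-q|\,\frac{dt}t,\qquad\mathcal B_r(x):=\int_0^rN(x,t)\,\frac{dt}t.
\]
By \eqref{mehler}, $\|N(\cdot,t)-q\|\le\sqrt{q(1-q)}/t$. Consequently,
\begin{equation}\label{AB}
\Ex\mathcal A\le\sqrt{q(1-q)}\le\frac12,\qquad\text{and clearly}\qquad S\le\mathcal A+\mathcal B_1.
\end{equation}
We also have
\begin{equation}\label{hopf}
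r^\sigma\int_r^\infty N(x,t)\frac{dt}{t^{1+\sigma}}\le\begin{cases}(1+1/\sigma)M(x)&\text{if }r\le1,\\ q/\sigma+\mathcal A(x)&\text{if }r\ge1.\end{cases}
\end{equation}
The second bound is immediate. For the first, note that in the variable $h=\frac12\log(1+t^2)$ the measure $t^{-1-\sigma}dt$ has the decreasing density $(1+t^2)t^{-2-\sigma}$. We restrict this density to $t\ge r$ and extend it by a constant to $t<r$, which adds a mass at most $r^{-\sigma}$. The integral of $T_h\chi_{E^c}(x)$ against a nonincreasing density is at most $M(x)$ times the total mass, and this gives the bound.

\begin{prop}\label{P:vol}
Every $\sigma$-mean convex cone, in any dimension, satisfies $\delta\le C\sqrt\sigma$ and $q\ge q_0(\sigma)$, where $q_0(\sigma)>0$ depends only on $\sigma$.
\end{prop}

\begin{proof}
For the first bound we may assume that $\delta\ge0$ and $\sigma\le1/16$. Then $\lambda:=q+\sqrt\sigma<1$. By (G5), the set $\{M\le\lambda\}$ is contained in $E$ up to a null set, and its measure is at least $1-q/\lambda\ge\sqrt\sigma$. By \eqref{AB}, its intersection with $\{\mathcal A\le\sigma^{-1/2}\}$ has measure at least $\sqrt\sigma/2$. On this intersection, \eqref{hopf} with $r=D(x)$ gives $S\le1+\sigma^{-1/2}$. So \eqref{master2} yields $\delta\le C\sqrt\sigma$.

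For the second bound, we apply Lemma \ref{L:avg} with the constant weight $1$ and with $\eta:=(1-\sigma)/6$. Since $\int_0^\infty\zeta_\eta\tau^{-1-\sigma}d\tau\ge\eta^{-\sigma}$, we obtain
\begin{equation}\label{lower}
\int_E\int_{\eta/2}^\infty N\big(\pi(x),\tau D(x)\big)\frac{d\tau}{\tau^{1+\sigma}}\,d\mu(x)\ge\frac{\mu(E)}4.
\end{equation}
Suppose that $q\to0$ along a sequence of cones, with $\sigma$ fixed. Then $M$ and $\mathcal A$ tend to $0$ in probability. By \eqref{hopf} with $r=\eta D(x)/2$, the function $N(x,\tau D(x))$ tends to $0$ in measure, with respect to the finite measure appearing in \eqref{lower}. By (G2),
\[
N(\pi(x),\tau D)\le\Phi\big(\Phi^{-1}(N(x,\tau D))+2/\eta\big)\qquad\text{for }\tau\ge\eta/2 .
\]
So the left-hand side of \eqref{lower} tends to $0$, a contradiction.
\end{proof}

When $\alpha_s(E)<s$, the bound on $\delta$ improves. We treat separately the case of small $s$ and the case in which $s$ stays away from $0$.

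\begin{lemma}\label{L:smalls}
Let $s,\sigma\le1/2$ and $\alpha_s(E)<s$. Then $s\delta\le C\sigma(s+\sqrt\sigma)$.
\end{lemma}

\begin{proof}
Take $w$ as in \eqref{w} with $\alpha=s$. By Lemma \ref{L:FK}, $\delta\ge0$. Let
\begin{equation}\label{e}
e(t):=\frac12\,\Ex\big(w(X)-w(X_t)\big)^2=\sum_k\big(1-(1+t^2)^{-k/2}\big)\|w_k\|^2 .
\end{equation}
Since $w$ vanishes in $E^c$, we have $e(t)\ge\Ex[w^2N(\cdot,t)]$. Since $\|w_0\|^2=(\Ex w)^2\le1-q$, we also have $e(t)\ge q(1-1/t)$. By \eqref{ell0}, $|\ell_0(s)|\le1$, and so $\Q_s(w)\le0$ gives
\[
\int_0^\infty(1+t^2)^{s/2}e(t)\frac{dt}{t^{1+2s}}\le\frac{\Gamma(1-s)}{2s}\le\frac1{2s}+1.
\]
The range $t\ge1$ contributes at least $q/s-1$ to the integral. Therefore
\[
\Ex[w^2\mathcal B_1]\le2+\delta/s.
\]
Next, $\ell_1(s)\ge\Gamma(3/4)/\Gamma(1/4)>1/3$ and $\ell_1(s)(1-\|w_0\|^2)\le\|w_0\|^2$. Hence $\Ex w\ge1/2$. With $K:=16(2+\delta/s)$, the Cauchy--Schwarz inequality gives
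\[
\frac12\le\Ex w\le\mu(E\cap\{\mathcal B_1\le K\})^{1/2}+\frac14 .
\]
By \eqref{AB}, it follows that $\mu(E\cap\{S\le K+16\})\ge1/32$. Then \eqref{master2} gives $\delta\le C\sigma(1+\delta/s)$, and we conclude by Proposition \ref{P:vol}.
\end{proof}

\begin{lemma}\label{L:larges}
Let $E_j\subset\R^{n_j}$ be $\sigma_j$-mean convex cones with $\alpha_{s_j}(E_j)<s_j$, where $\sigma_j\to0$ and $s_j\to s\in(0,1]$. Then $\delta_j/\sigma_j\to0$ along a subsequence.
\end{lemma}

\begin{proof}
We drop the index $j$. Take $w$ as in \eqref{w} with $\alpha_j=s_j$. By Lemma \ref{L:FK} and Proposition \ref{P:vol}, $0\le\delta\to0$. So Lemma \ref{L:stab} applies, and after a rotation $\mu(E\Delta H)\to0$, where $H:=\{x_1>0\}$.

By \eqref{sob} and \eqref{e},
\[
\Ex[w^2N(\cdot,t)]\le\sum_k\min\{1,kt^2\}\|w_k\|^2\le Ct^{2s_j}.
\]
Together with \eqref{nondeg}, this gives
\begin{equation}\label{Br}
\lim_{r\to0}\ \limsup_{j\to\infty}\ \mu(E\cap\{\mathcal B_r>\eps\})=0\qquad\text{for every }\eps>0.
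\end{equation}
Since $S\le\mathcal A+\mathcal B_r+\log(1/r)$, it follows that $\int_E\psi\,d\mu$ stays away from $0$.

We claim that, for each fixed $\eta$,
\begin{equation}\label{Rto0}
\chi_E\,(R_\eta)_+\to0\quad\text{in probability.}
\end{equation}
To see this, we write
\[
R_\eta(x)\le\frac2\eta\int_{\eta D(x)/2}^\infty\big(N(\pi(x),t)-q\big)_+\frac{dt}t
\]
and split the integral at $t=r$ and $t=1/r$, with $r$ small. We may assume that $q\ge1/4$.

Let $\eta D(x)/2\le t\le r$. By (G2), the integrand vanishes unless
\[
N(x,t)\ge c_\eta:=\Phi\big(\Phi^{-1}(1/4)-2/\eta\big).
\]
So this part of the integral is at most $\mathcal B_r(x)/c_\eta$, which is controlled by \eqref{Br}.

Let $t\ge1/r$. Then $N(\pi(x),t)-q\le|N(x,t)-q|+D(x)/t$. Since $D$ vanishes in $E^c$, the Poincar\'e inequality gives $q\,(\Ex D)^2\le{\rm Var}\,D\le1$. So this part has expectation at most $Cr$.

For the remaining part, observe that if $x_1>0$ and $D(x)>x_1+\eps$, then the segment $(-\eps,0)\times\{(x_2,\dots,x_n)\}$ lies in $E\setminus H$. By Fubini's theorem, $\chi_E(D-x_1)_+\to0$ in probability. Also, for fixed $t$, we have $\|N(x,t)-\Phi(-x_1/t)\|\to0$. By (G2),
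\[
N(\pi(x),t)\le\Phi\big(\Phi^{-1}(N(x,t))+D(x)/t\big),
\]
and so $\chi_E\,(N(\pi(\cdot),t)-q)_+\to0$ in probability. By dominated convergence, the part $r\le t\le1/r$ tends to $0$ in $L^1(\mu)$. Sending first $j\to\infty$ and then $r\to0$, we obtain \eqref{Rto0}.

By \eqref{RS}, $\psi\,(R_\eta)_+\le1+2/\eta$. So \eqref{master} and \eqref{Rto0} give $\limsup\delta/\sigma\le3\sqrt\eta$, and $\eta$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:exp}]
Suppose that i) fails. Then there are $\sigma_j\to0$ and $\sigma_j$-mean convex cones $E_j\subset\R^{n_j}$ with $\alpha_{s_j}(E_j)<s_j-\eps\sigma_j$. We may assume that $s_j\to s\in[0,1]$. Lemmata \ref{L:Q} and \ref{L:FK} give $s_j\delta_j\ge c\,\eps\sigma_j$. This contradicts Lemma \ref{L:smalls} if $s=0$, and Lemma \ref{L:larges} if $s>0$.

For ii), suppose that $\alpha_s(E)<\alpha\le s/2$, and take $w$ as in \eqref{w}. Since $\|w_0\|^2\le1-q$, we get $q\,\ell_1(\alpha)\le|\ell_0(\alpha)|$. By \eqref{ell} and \eqref{ell0}, $\ell_1(\alpha)\ge c$ and $|\ell_0(\alpha)|\le C\alpha/s$. Hence $\alpha\ge c\,q_0(\sigma)s$, by Proposition \ref{P:vol}.
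\end{proof}

\section{Subsolutions and proof of Theorem \ref{T:cones}}\label{S:cones}

Let $\langle f,g\rangle$ denote the bilinear form of the Gagliardo seminorm of order $s$.

\begin{lemma}\label{L:sub}
If $(u,E)$ is minimizing in $\Omega$, then $u_+$ and $u_-$ are subsolutions in $\Omega$.
\end{lemma}

\begin{proof}
Let $0\le\varphi\in C_0^\infty(\Omega)$ and $k>0$. We write $\varphi=\varphi_1+\varphi_2$, with
\[
\varphi_1:=\min\{\varphi,ku_+\},\qquad\varphi_2:=(\varphi-ku_+)_+.
\]
The pair $(u-\lambda\varphi_1,E)$ is admissible for $0<\lambda\le1/k$, and so $\langle u,\varphi_1\rangle\le0$. Since $u_-\varphi_1=0$, we have $\langle u_-,\varphi_1\rangle\le0$. Thus $\langle u_+,\varphi_1\rangle\le0$. Moreover,
\[
k\langle u_+,\varphi_2\rangle=\langle\varphi,\varphi_2\rangle-\langle\varphi-ku_+,\varphi_2\rangle\le\langle\varphi,\varphi_2\rangle-\langle\varphi_2,\varphi_2\rangle\le\tfrac14\langle\varphi,\varphi\rangle.
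\]
Sending $k\to\infty$, we find $\langle u_+,\varphi\rangle\le0$. The same argument applies to $(-u,E^c)$.
\end{proof}

Suppose that $(u,E)$ is one-phase and minimizing in $\Omega$. Then $(u,E\cup A)$ is admissible for every $A\subset\Omega$, so that
\[
\Per_\sigma(E,\Omega)\le\Per_\sigma(E\cup A,\Omega).
\]
Sets with this property are called supersolutions in \cite{CRS}. By \cite[Theorem 4.1]{CRS}, their complement has uniformly positive density at boundary points. So we may and do take $E\cap\Omega$ open, with its topological boundary in $\Omega$ equal to the measure theoretic one. By \cite[Theorem 5.1]{CRS}, inequality \eqref{mc} holds at the points of $\partial E\cap\Omega$ touched by an interior ball. In particular, $\sigma$-minimal cones and the interiors of their complements are $\sigma$-mean convex.

Finally, $(u+\varphi,E)$ is admissible if $0\le\varphi\in C_0^\infty(E\cap\Omega)$. Together with Lemma \ref{L:sub}, this shows that
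\begin{equation}\label{harm}
(-\Delta)^su=0\quad\text{in }E\cap\Omega.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:cones}]
Let $\sigma_0$ be the number $\sigma_\eps$ of Theorem \ref{T:exp} for $\eps=1/4$, and let $\gamma_0(\sigma):=\kappa(\sigma)\sigma/2$. Under \eqref{range}, there is $\alpha_0=\alpha_0(s,\sigma)\in(\gamma,s)$ such that
\begin{equation}\label{alpha0}
\alpha_s(E)\ge\alpha_0\quad\text{for every $\sigma$-mean convex cone }E.
\end{equation}

Let $(u,E)$ be a minimizing cone. By Lemma \ref{L:sub}, \eqref{locbd} and homogeneity, $|u|\le C|x|^\gamma$. If $u_+\not\equiv0$, then $\alpha_s(E)\le\gamma<s$, and Lemmata \ref{L:Q} and \ref{L:FK} give $\mu(E)>1/2$. In the same way, $u_-\not\equiv0$ gives $\mu(E^c)>1/2$. So $u$ has a sign, and we may assume that $u\ge0$.

If $E$ is a null set, then $u\equiv0$. If $E^c$ is a null set, then $u$ is smooth by \eqref{harm}, and it vanishes because it is homogeneous of degree $\gamma\in(0,1)$. Otherwise $E$ is $\sigma$-mean convex, and $u\equiv0$ by \eqref{alpha0}.

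Since $(0,F)$ is admissible for every set $F$, the pair $(0,E)$ is minimizing if and only if $E$ minimizes $\Per_\sigma$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:blow}]
We have $u(0)=0$, and so $|u|\le C|x|^\gamma$ in some ball $B_\rho$. The functions $u_r$ are locally bounded in $C^\gamma$, uniformly as $r\to0$. Furthermore,
\begin{equation}\label{tails}
\int_{\R^n}\frac{u_r^2\,dx}{(1+|x|)^{n+2s}}\le C\int_{\R^n}\frac{|x|^{2\gamma}\,dx}{(1+|x|)^{n+2s}}+r^\sigma\int_{B_\rho^c}\frac{u^2\,dx}{|x|^{n+2s}}\le C.
\end{equation}
Theorem 1.3 of \cite{DSV} is stated for $u\in C^\gamma(\R^n)$. Its proof \cite[Section 9]{DSV} uses this assumption only for local equicontinuity and to control the tails of $u_r$ in the energy estimate and in the Poisson integral. For the latter two purposes, \eqref{tails} is enough.

So every sequence $r\to0$ has a subsequence along which $(u_r,E_r)$ converges to a minimizing cone, with $u_r$ converging locally uniformly. By Theorem \ref{T:cones}, the limit of $u_r$ is $0$.
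\end{proof}

\section{Isolation of halfspaces and proof of Theorem \ref{T:gap}}\label{S:gap}

In this section $n\ge2$ is fixed, and constants may depend on it. For fixed $\sigma$, halfspaces are isolated among $\sigma$-minimal cones by \cite{CRS}. We need this to hold uniformly as $\sigma\to0$. The proof combines the linearization of \cite{CRS} with the doubling of variables of \cite{CIL}, which replaces the Harnack inequality. See \cite{Ts} for the flatness of stable cones in $\R^3$ in the same regime.

\begin{prop}\label{P:iso}
Let $\sigma_j\to0$, and let $E_j\subset\R^n$ be $\sigma_j$-minimal cones with $\mu(E_j\Delta H)\to0$, where $H:=\{x_n>0\}$. Then $E_j$ is a halfspace for large $j$.
\end{prop}

\begin{proof}
We argue by contradiction, pass freely to subsequences, and often drop the index $j$. We use the notation of Section \ref{S:avg}. Every statement about $E$ also applies to the interior of $E^c$.
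\smallskip

\emph{Step 1: $|\delta|\le C\sigma$.} Comparing $E$ with $E\cup B_1$, we find
\[
\int_{B_1\setminus E}\int_{B_2^c}\frac{\chi_E(y)-\chi_{E^c}(y)}{|x-y|^{n+\sigma}}\,dy\,dx\le\int_{B_1}\int_{B_2\setminus B_1}\frac{dy\,dx}{|x-y|^{n+\sigma}}\le C.
\]
Replacing $|x-y|$ by $|y|$ on the left produces a bounded error. Since $|B_1\setminus E|\to|B_1|/2$, we get $\delta\le C\sigma$. The complement gives the opposite bound.
\smallskip

\emph{Step 2: there are $\eps_j\to0$ such that, writing $x=(x',x_n)$,}
\begin{equation}\label{flat}
\{x_n>\eps_j|x'|\}\subset E_j\subset\{x_n>-\eps_j|x'|\}.
\end{equation}
The functions $D_j$ converge locally uniformly to some $D_\infty$. It suffices to prove that $D_\infty\ge x_n$ a.e.\ in $H$, and to apply the same fact to the complement. By (G5), $\sup_tP_t\chi_{E_j\Delta H}(x)\to0$ for a.e.\ $x$. Take such an $x\in H$, and suppose that $D_\infty(x)<x_n$. Then $y:=\pi(x)$ satisfies $y_n\ge b>0$ for large $j$.

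Fix $r\le1$ with $\Phi(-b/r)\le1/8$, and let $0<\eta<\min\{1,r/x_n\}$. By (G2), for $\eta D(x)\le t\le r$ and large $j$,
\[
N(y,t)\le\Phi(-y_n/t)+P_t\chi_{E\Delta H}(y)\le1/4.
\]
For $t\ge r$ we use $N(y,t)\le q+|y|/t$ and Step 1, and for $t\le\eta D(x)$ we use \eqref{ball}. Multiplying \eqref{mc2} by $(\eta D(x))^\sigma$, we obtain
\[
\frac12\int_1^{r/(\eta x_n)}\frac{d\tau}{\tau^{1+\sigma}}\le C,
\]
with $C$ independent of $\eta$ and $j$. This fails if we send $j\to\infty$ and then $\eta\to0$.
\smallskip

\emph{Step 3: linearization.} We rotate each $E_j$ so that $\eps=\eps_j$ in \eqref{flat} is as small as possible. Then $\eps_j>0$. We define
\[
\overline g_j(x'):=\frac1\eps\max\{x_n:x\notin E\},\qquad\underline g_j(x'):=\frac1\eps\min\{x_n:x\in\overline E\},
\]
and
\[
g_j(x'):=\frac1\eps\int_\R(\chi_H-\chi_E)(x',x_n)\,dx_n.
\]
These functions are homogeneous of degree $1$, and
\[
-|x'|\le\underline g_j\le g_j\le\overline g_j\le|x'|.
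\]
Let $\overline g$ be the upper half-relaxed limit of $\overline g_j$, let $\underline g$ be the lower half-relaxed limit of $\underline g_j$, and let $g$ be the local weak-$*$ limit of $g_j$. Then $\underline g\le g\le\overline g$ a.e.

Consider points $y=(y',\eps a)$, with $y'$ and $a$ bounded. We have
\[
N(y,t)=\Phi(-\eps a/t)+P_1(\chi_H-\chi_E)(y/t).
\]
Hence $|N(y,t)-q|\le C_\rho\,\eps/t$ for $t\ge\rho$. Moreover, if $y'\to x'$ and $a\to a_0$,
\begin{equation}\label{expand}
\frac{N(y,t)-1/2}\eps\to\frac{P_tg(x')-a_0}{\sqrt{2\pi}\,t}\qquad\text{and}\qquad-\frac\delta\eps\to\frac{\Ex g}{\sqrt{2\pi}},
\end{equation}
where $P_t$ and $\Ex$ now act in $\R^{n-1}$.

Let $\varphi$ be a quadratic polynomial with Hessian bounded by $\lambda\ge1$. Suppose that $\varphi\ge\overline g_j$ in $\R^{n-1}$, with equality at $y'$. Then $E\supset\{x_n>\eps\varphi(x')\}$, and so, at $y:=(y',\eps\varphi(y'))$,
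\[
N(y,t)\le\Ex\,\Phi\Big(\frac\eps t\big(\varphi(y'+tZ)-\varphi(y')\big)\Big)\le\frac12+C\eps\lambda t.
\]
Mean convexity at $y$ then gives, for every $\rho>0$,
\[
\frac\delta{\eps\sigma}\,\rho^{-\sigma}\le C\lambda\rho^{1-\sigma}+\int_\rho^\infty\frac{N(y,t)-q}\eps\,\frac{dt}{t^{1+\sigma}}.
\]
We apply this with $\varphi=|x'|^2+{\rm const}$, and we argue in the same way for the complement. It follows that $\delta/(\eps\sigma)$ is bounded. So $\sqrt{2\pi}\,\delta/(\eps\sigma)$ converges to some $h\in\R$, and $\Ex g=0$ by \eqref{expand}.

If $\varphi\ge\overline g$ with equality at $x'$, we add $|\cdot-x'|^2$ to $\varphi$ to make the contact strict, and we pass to the limit. This gives
\begin{equation}\label{visc}
h\le C\lambda\rho+\int_\rho^\infty\big(P_tg(x')-\overline g(x')\big)\frac{dt}{t^2}\qquad\text{for all }\rho>0,
\end{equation}
with $C=C(n)$. Symmetrically, if $\varphi\le\underline g$ with equality at $z'$,
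\begin{equation}\label{visc2}
h\ge-C\lambda\rho+\int_\rho^\infty\big(P_tg(z')-\underline g(z')\big)\frac{dt}{t^2}\qquad\text{for all }\rho>0.
\end{equation}
We also note that $|\nabla P_tg(x')|\le C(1+|x'|/t)$. Since $P_tg(0)=0$ and $|g|\le|x'|$, it follows that $|P_tg(x')|\le C|x'|$ for all $t$.
\smallskip

\emph{Step 4: $\overline g=\underline g$.} Let $(x',z')$ maximize
\[
\overline g(x')-\underline g(z')-\lambda|x'-z'|^2-|x'|^2-|z'|^2.
\]
As $\lambda\to\infty$, these points stay bounded and $\lambda|x'-z'|^2\to0$; see \cite[Lemma 3.1]{CIL}. Subtracting \eqref{visc2} from \eqref{visc} and multiplying by $\rho\le1$, we get
\[
\overline g(x')-\underline g(z')\le C\lambda\rho^2+C|x'-z'|/\rho.
\]
We take $\rho=\eta/\sqrt\lambda$ and send first $\lambda\to\infty$ and then $\eta\to0$. This shows that $\overline g(x')-\underline g(x')\le2|x'|^2$ for all $x'$. By homogeneity, $\overline g=\underline g=g$. Thus $g$ is continuous, and $\overline g_j$ and $\underline g_j$ converge to it locally uniformly.
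\smallskip

\emph{Step 5: $g$ is linear.} Let $g^\lambda(x'):=\max_{z'}\big(g(z')-\lambda|x'-z'|^2\big)$. At a maximum point $z'$, inequality \eqref{visc} holds, and $(P_tg-g)(z')\le(P_tg^\lambda-g^\lambda)(x')$. Hence, for all $x'$ and all $T>\rho$,
\[
h\le C\lambda\rho+\int_\rho^T(P_tg^\lambda-g^\lambda)(x')\frac{dt}{t^2}+\frac{C(1+|x'|)}T.
\]
We integrate this against $f\,d\mu$, where $f$ is a nonnegative polynomial. Moving $P_t$ onto the test function, we see that $\Ex[f(P_tg^\lambda-g^\lambda)]=O(t^2)$ as $t\to0$, uniformly in $\lambda$. So we can send $\rho\to0$, then $\lambda\to\infty$, and then $T\to\infty$. Together with the opposite inequality, which comes from \eqref{visc2}, this gives
\[
h\,\Ex f=\int_0^\infty\Ex[f(P_tg-g)]\frac{dt}{t^2}.
\]
By linearity, this holds for every polynomial $f$. By \eqref{mehler} and homogeneity, $P_tg=\sum_k(1+t^2)^{(1-k)/2}g_k$, where $g_k$ now denotes the Hermite component. Choosing $f=g_k$, we find that $g_k=0$ for $k\ge2$. Since $\Ex g=0$, the function $g$ is linear.

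Consequently, $\partial E_j\subset\{|x_n-\eps_jg(x')|\le o(\eps_j)|x'|\}$. After a small rotation, \eqref{flat} holds with $o(\eps_j)$ in place of $\eps_j$. This contradicts the minimality of $\eps_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:gap}]
The case $n=1$ is empty. If the claim fails, there are $\sigma_j\to0$ and $\sigma_j$-minimal cones $E_j$ that are not halfspaces, with $\alpha_s(E_j)<s+1/j$. By Proposition \ref{P:vol}, $\limsup\mu(E_j)\le1/2$. We apply Lemmata \ref{L:Q} and \ref{L:stab} with $\alpha_j=s+1/j$. After rotations, $\mu(E_j\Delta H)\to0$ along a subsequence, which contradicts Proposition \ref{P:iso}.
\end{proof}

\section{Decay estimates and proofs of Theorems \ref{T:beyond} and \ref{T:opt}}\label{S:reg}

In this section $n$, $s$ and $\sigma$ are fixed, and all pairs are one-phase. We use blow-up arguments with controlled growth, in the manner of \cite{RS}, together with the following results.

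\begin{itemize}
\item[(R1)] \cite[Theorem 1.1]{DV}. Let $(u,E)$ be minimizing in $B_1$, with $0\in\partial E$ and $\int u\,(1+|x|)^{-n-2s}dx\le\Lambda$. Then $|B_r\cap E|$ and $|B_r\setminus E|$ are at least $c(\Lambda)r^n$ for $r\le1/2$, and $u$ is $C^\gamma$ near $0$.
\item[(R2)] \cite[Theorems 1.7, 1.11 and 3.2]{DSVV}. Let $\theta\in(0,\sigma]$, and suppose that
\[
\Per_\sigma(E,B_1)\le\Per_\sigma(F,B_1)+\Lambda r^{n-\sigma+\theta}
\]
whenever $E\Delta F$ lies in a ball of radius $r$ compactly contained in $B_1$. There are $\eta_0,a>0$, depending on $n,\sigma,\Lambda,\theta$, such that if $\partial E\cap B_1\subset\{|x_n|\le\eta_0\}$, then $\partial E\cap B_{1/2}$ is a $C^{1,a}$ hypersurface, with uniform bounds. The singular set of $\partial E$ is relatively closed and has dimension at most $n-3$.
\item[(R3)] \cite[Proposition 1.1]{RS}. If $E$ is a $C^{1,a}$ domain, $(-\Delta)^sv=f$ in $E\cap B_1$ and $v=0$ in $B_1\setminus E$, then $\|v\|_{C^s(B_{1/2})}\le C(\|v\|_{L^\infty(\R^n)}+\|f\|_{L^\infty})$.
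\end{itemize}

We measure the size of $u$ by
\[
m(y,r)=m_u(y,r):=\int_{\R^n}\frac{u(y+rx)}{(1+|x|)^{n+2s}}\,dx.
\]
This quantity is continuous. It changes by at most a bounded factor if $r$ is doubled or if $y$ is moved by at most $r$. By Lemma \ref{L:sub} and \eqref{locbd}, $u\le Cm(y,r)$ in $B_r(y)$ whenever $(u,E)$ is minimizing in $B_{2r}(y)$.

\begin{lemma}\label{L:almost}
If $(u,E)$ is minimizing in $\Omega\supset B_{6r}(y)$ and $E\Delta F\subset B_r(y)$, then
\[
\Per_\sigma(E,\Omega)\le\Per_\sigma(F,\Omega)+Cr^{n-2s}m(y,r)^2.
\]
\end{lemma}

\begin{proof}
Let $\zeta\in C_0^\infty(B_{2r}(y),[0,1])$ be equal to $1$ in $B_r(y)$, with $|\nabla\zeta|\le2/r$. The variations $(1+\lambda\zeta)u$ and $(1+\lambda\zeta^2)u$ show that $\langle u,\zeta u\rangle=\langle u,\zeta^2u\rangle=0$. The pair $((1-\zeta)u,F)$ is admissible, and its bulk energy exceeds that of $u$ by
\[
\langle\zeta u,\zeta u\rangle=\iint u(x)u(z)\frac{(\zeta(x)-\zeta(z))^2}{|x-z|^{n+2s}}\,dx\,dz\le Cr^{n-2s}m(y,r)^2.\qedhere
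\]
\end{proof}

\begin{lemma}\label{L:comp}
Let $0<\beta<\beta'<2s$ and $R_j\to\infty$. Let $(u_j,E_j)$ be minimizing in $B_{R_j}$, with $0\in\partial E_j$. Assume that $m_j(R):=m_{u_j}(0,R)$ satisfies
\[
0<m_j(1)\to0\qquad\text{and}\qquad m_j(R)\le R^\beta m_j(1)\ \text{ for }1\le R\le R_j.
\]
Then, along a subsequence, $E_j$ converges in $L^1_{\rm loc}$ to a set $F$, and $\partial E_j\to\partial F$ locally in the Hausdorff distance. Moreover, there is a $\sigma$-minimal cone $F_\infty$ with $\alpha_s(F_\infty)\le\beta'$, and $F_\infty$ is a halfspace only if $F$ is.
\end{lemma}

\begin{proof}
By Lemma \ref{L:almost}, in each fixed ball $E_j$ minimizes $\Per_\sigma$ up to an error $o(1)$. As in \cite[Theorem 3.3]{CRS}, a subsequence converges to a set $F$ that minimizes $\Per_\sigma$ in every ball. By (R1), the boundaries converge, and $0\in\partial F$.

Let $v_j:=u_j/m_j(1)$. For $1\le R\le R_j/2$, we have
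\[
v_j\le CR^\beta\ \text{ in }B_R\qquad\text{and}\qquad\int_{B_R^c}\frac{v_j\,dx}{|x|^{n+2s}}\le CR^{\beta-2s}.
\]
So a local weak-$*$ limit $v$ of $v_j$ is a subsolution in $\R^n$ that vanishes in $F^c$, with $m_v(0,1)=1$ and $v\le C(1+|x|)^\beta$.

Let $\rho_k\ge k$ maximize $R^{-\beta'}m_v(0,R)$ over $R\ge k$. By the monotonicity formula and the compactness results of \cite[Sections 8 and 9]{CRS}, a subsequence of $\rho_k^{-1}F$ converges to a $\sigma$-minimal cone $F_\infty$. The argument of the previous paragraph, applied to $v(\rho_kx)/m_v(0,\rho_k)$, gives $\alpha_s(F_\infty)\le\beta'$.

Halfspaces have the least density among $\sigma$-minimal cones \cite[Section 9]{CRS}. So, if $F_\infty$ is a halfspace, the monotone quantity of $F$ is constant. Then $F$ is a cone, and $F=F_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:beyond}]
Let $\alpha_0$ be as in \eqref{alpha0}, and fix $\beta\in(\gamma,\alpha_0)$. We claim that there are $\eps_0,C_0>0$ such that, if $(u,E)$ is minimizing in $B_1$, $0\in\partial E$ and $m(0,1)\le\eps_0$, then
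\begin{equation}\label{decay}
m(0,r)\le C_0r^\beta m(0,1)\qquad\text{for }0<r\le1.
\end{equation}
If not, for each $j\ge2$ there is a pair with $0<m(0,1)\le j^{-2}$ and a largest radius $r_j<1$ at which $m(0,r_j)=jr_j^\beta m(0,1)$. Since $m(0,r)\le r^{-n}m(0,1)$, we have $r_j\to0$. The pairs rescaled by $r_j$ satisfy the assumptions of Lemma \ref{L:comp}. Choosing $\beta'<\alpha_0$ there, we contradict \eqref{alpha0}.

Let now $(u,E)$ be minimizing in $B_1$, and let $y_0\in\partial E\cap B_1$. By (R1), Corollary \ref{C:blow} and \eqref{tails}, $r^{-\gamma}m(y_0,r)\to0$ as $r\to0$. So, after a rescaling, \eqref{decay} applies at all free boundary points near $y_0$. That is, for some $r_0>0$,
\begin{equation}\label{decay2}
m(y,r)\le Cr^\beta\qquad\text{for }y\in\partial E\cap B_{r_0}(y_0)\text{ and }r\le r_0.
\end{equation}
In particular, $u\le C\,{\rm dist}(\cdot,E^c)^\beta$ near $y_0$. By \eqref{harm} and the interior estimates for $s$-harmonic functions, $u\in C^\beta_{\rm loc}(B_1)$.

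We now check that, near $y_0$, the set $E$ satisfies the assumption of (R2) with $\theta:=2(\beta-\gamma)\in(0,\sigma)$. Let $E\Delta F\subset B_r(z)$, and let $K=K(n,\sigma)$ be large. If $B_{Kr}(z)$ meets $\partial E$, we use Lemma \ref{L:almost} and \eqref{decay2}. Otherwise $B_{Kr}(z)$ lies in $E$ or in $E^c$. Every point of $B_r(z)$ interacts more with $B_{Kr}(z)\setminus B_r(z)$ than with the exterior of $B_{Kr}(z)$, and so $F$ has at least the perimeter of $E$. Hence (R2) gives the statement about $\partial E$.

Finally, by Theorem \ref{T:exp}, we can take $\alpha_0=s-\eps\sigma/2$ when $\sigma\le\sigma_{\eps/2}$. This allows the choice $\beta=s-\eps\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:opt}]
Let $\sigma_1:=\min\{\sigma_0,\eps_1,s\}$, with $\eps_1$ as in Theorem \ref{T:gap}. We keep the notation of the previous proof, and we decrease $r_0$ so that the assumption of (R2) holds in $B_{4r_0}(y_0)\subset B_1$.

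For $y\in\partial E\cap B_{r_0}(y_0)$, we call a radius $r\le r_0$ \emph{flat} if $\partial E\cap B_r(y)$ lies within distance $\eta_0r$ of a hyperplane through $y$. Let $r(y)$ be the supremum of the flat radii, with $r(y):=0$ if there are none. We claim that
\begin{equation}\label{decay3}
m(y,r)\le Cr^s\qquad\text{for all such $y$ and all positive }r\in[r(y),r_0].
\end{equation}
Otherwise there are $y_j$ and $r_j\ge r(y_j)$ with $r_j^{-s}m(y_j,r_j)\to\infty$. Increasing $r_j$ if necessary, we may assume that it maximizes $r^{-s}m(y_j,r)$ over $[r_j,r_0]$. By \eqref{decay2}, $r_j\to0$ and $r_j^{-\gamma}m(y_j,r_j)\to0$.

So Lemma \ref{L:comp} applies to the pairs rescaled by $r_j$ around $y_j$, with growth exponent $s$ and with $\beta'<s+\eps_1$. By Theorem \ref{T:gap}, $F_\infty$ is a halfspace, and hence so is $F$. Then $2r_j$ is a flat radius at $y_j$ for large $j$. This contradicts $r_j\ge r(y_j)$ and proves \eqref{decay3}.

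If $r(y)>0$, choose a flat radius $\rho\in[r(y)/2,r(y)]$. By \eqref{decay3}, $m(y,\rho)\le C\rho^s$. By (R2), the set $\rho^{-1}(E-y)$ is a uniformly $C^{1,a}$ domain in $B_{1/2}$. The function $v(x):=\rho^{-s}u(y+\rho x)\chi_{B_1}(x)$ is bounded by $C$, and so is $|(-\Delta)^sv|$ in $\rho^{-1}(E-y)\cap B_{1/2}$. By (R3), $v(x)\le C|x|^s$.

Together with \eqref{decay3}, this shows that $u(x)\le C|x-y|^s$ in $B_{r_0}(y)$, with $C$ independent of $y$. The interior estimates now give $u\in C^s_{\rm loc}(B_1)$.

Finally, suppose that $u\not\equiv0$ and $\partial E\cap B_1\ne\varnothing$. By \eqref{harm}, $u>0$ in $E\cap B_1$. Since $\partial E$ disconnects $B_1$, it has dimension at least $n-1$, and so it contains regular points by Theorem \ref{T:beyond}. Near such a point, the barrier of \cite[Section 2]{RS} gives $u\ge c\,{\rm dist}(\cdot,E^c)^s$. So no larger exponent is possible.
\end{proof}

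\end{document}
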